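\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\odotZ}[1]{\overset{....}{#1}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$\par\medskip}

\begin{document}

\title{Fair Integral Submodular Flows by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota proved that the integral submodular flows which are
decreasingly minimal on a given edge-set $F$ are the integral elements
of a smaller submodular flow polyhedron, determined by a face of the
base-polyhedron and by a box of width at most one on $F$. We give a
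short proof of this theorem. We round down the average of the optimal
flows, and a single chain of inequalities then yields both the box and
the face. Neither duality nor induction is used. The only property of
submodular flows we need is the integrality of their polyhedron, and a
proof of this is included. The same argument covers infinite bounds,
as well as the theorem of Murota and Tamura on integrally convex sets.
\end{abstract}

\section{Introduction} \label{intro}

We write $\odotZ{Q}$ for the set of integer vectors in a polyhedron
$Q$. Fix a set $F$ of coordinates, and for each vector list its
components on $F$ from the largest to the smallest. A vector is
{\bf decreasingly smaller on $F$} than another one if its list is
lexicographically smaller. An element of $\odotZ{Q}$ is
{\bf $F$-dec-min} if no element of $\odotZ{Q}$ is decreasingly smaller
on $F$. These elements may be regarded as the fairest ones with
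respect to $F$.

Frank and Murota determined the structure of the set of dec-min
elements for base-polyhedra \cite{FM-base}, for network flows
\cite{FM-flow}, and for the submodular flows of Edmonds and Giles
\cite{EG}, which generalize both \cite{FM}. The subject of this note
is the last of these results. As in \cite{FM}, submodular flows will
be called {\bf base-flows}. The definitions are collected in
Section~\ref{basic}.

\subsection{Main results}

Our goal is a simple proof of the following theorem. For bounds that
are finite on $F$ it is the main result of \cite{FM} (Theorem~1.1
there). The general form is Theorem~6.6 of the same paper.

\begin{theorem}[Frank and Murota] \label{main}
Let $Q=Q(f,g;B)$ be a non-empty base-flow polyhedron on a digraph
$D=(V,A)$, given by an integral base-polyhedron $B$ and bounds
$f:A\to\ZZ\cup\{-\infty\}$ and $g:A\to\ZZ\cup\{+\infty\}$. Let
$F\subseteq A$. Suppose that $f$ and $g$ are finite on $F$ or, more
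generally, that $\odotZ{Q}$ has an $F$-dec-min element. Then there are
a face $B^{*}$ of $B$ and integral bounds $f^{*},g^{*}$ with
$f\le f^{*}\le g^{*}\le g$ such that the $F$-dec-min elements of
$\odotZ{Q}$ are exactly the integral elements of
$Q(f^{*},g^{*};B^{*})$, and
\[
0\le g^{*}(e)-f^{*}(e)\le 1 \qquad (e\in F).
\]
\end{theorem}

The proof is in Section~\ref{description}. It uses two classical facts
about polyhedra, which are stated in Section~\ref{basic} and, to make
the note self-contained, proved in Section~\ref{classical}.

The original proof \cite{FM} treats the largest value on $F$ first. It
derives a min-max formula for the number of saturated edges from total
dual integrality, reads off new bounds and a face from an optimal
chain of sets, and continues by induction on $|F|$. The closest later
work is that of Murota and Tamura \cite{MT}, who gave two proofs of
the corresponding theorem for integrally convex sets, with $F$ the set
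of all coordinates. Their first proof is a short deduction from the
Fenchel-type duality theorem for integrally convex functions
\cite{MT-Fenchel}: an optimal dual solution supplies the box and the
face. (A duality theorem of this kind for box-TDI polyhedra is in
\cite{FM-box}.) Their second proof is elementary and has two stages.
A counting argument, repeated for each value taken by a dec-min
element, shows that two dec-min elements differ by at most one in
every coordinate. The face is then obtained from Farkas' lemma.

Several of our ingredients come from these works. The encoding of
decreasing minimality by an exponential cost is described in
\cite[Section~3.1]{FM-II}, where it is traced to earlier sources, and
both proofs in \cite{MT} use it. The second proof in \cite{MT} rounds
the midpoint of two dec-min elements in its first stage, and uses the
slopes of chords of the cost in its second. Our contribution is to
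average {\em all} the dec-min elements and to take the chords at this
average. The box and an affine function defining the face are then
given by explicit formulas, and both are verified at once by the
inequalities \eqref{chain} below. This replaces the duality theorem in
the first proof of \cite{MT}, and both stages of the second.

\begin{remark} \rm
The paper \cite{FM} also contains a criterion for the existence of an
$F$-dec-min element and a strongly polynomial algorithm. We neither
use nor reprove these. In particular, our argument starts from the set
of dec-min elements and is not an algorithm for finding them.
$\bullet$
\end{remark}

\subsection{Basic notions and notation} \label{basic}

For $y\in\RR^{V}$ and $Z\subseteq V$, put
$\widetilde y(Z):=\sum_{v\in Z}y(v)$. A function
$p:2^{V}\to\ZZ\cup\{-\infty\}$ is {\bf supermodular} if
$p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)$ for all $X,Y\subseteq V$. The
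non-empty {\bf integral base-polyhedra} are the sets
\[
B=\{y\in\RR^{V}:\ \widetilde y(V)=p(V),\ \
\widetilde y(Z)\ge p(Z)\ \mbox{ for } Z\subset V\},
\]
where $p$ is such a function with $p(\emptyset)=0$ and $p(V)$ finite.
Any non-empty subset of $B$ obtained by turning some of these
inequalities into equations is a {\bf face} of $B$.

For $x\in\RR^{A}$ and $Z\subseteq V$, let $\Psi_{x}(Z)$ be the sum of
$x$ over the edges entering $Z$ minus its sum over the edges leaving
$Z$. With $\psi_{x}(v):=\Psi_{x}(\{v\})$ we have
$\Psi_{x}=\widetilde{\psi_{x}}$. The {\bf base-flow polyhedron}
defined by $f$, $g$ and $B$ is
\[
Q(f,g;B):=\{x\in\RR^{A}:\ f\le x\le g,\ \psi_{x}\in B\}.
\]
If it is non-empty, then $p(V)=0$, because $\Psi_{x}(V)=0$ for all
$x$. It is then the solution set of the system
\begin{equation} \label{system}
f(e)\le x(e)\le g(e)\quad(e\in A),\qquad
\Psi_{x}(Z)\ge p(Z)\quad(Z\subset V),
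\end{equation}
from which the inequalities with an infinite bound are omitted. An
{\bf integral} lower (upper) bound may take the value $-\infty$
($+\infty$). Rounding of vectors is done componentwise.

The first fact we need is the primal part of the theorem of Edmonds
and Giles \cite{EG}. The second is the textbook description of faces
\cite[Section~8.3]{Sch}.

\begin{lemma} \label{integral}
If $f$, $g$ and $B$ are integral, then each element of $Q(f,g;B)$ is a
convex combination of integral elements of $Q(f,g;B)$.
\end{lemma}

\begin{lemma} \label{face}
Let $P$ be the solution set of a finite system of linear inequalities,
and let $\ell$ be an affine function attaining its minimum over $P$.
Then the set of minimizers is described by the same system with some
of the inequalities turned into equations.
\end{lemma}

\section{Description of $F$-dec-min base-flows} \label{description}

\subsection{An exponential cost and its chords}

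Let $N:=|F|+2$ and
\[
\Phi(z):=\sum_{e\in F}N^{z(e)}\qquad(z\in\ZZ^{A}).
\]

\begin{claim} \label{cost}
The $F$-dec-min elements of $\odotZ{Q}$ are exactly the minimizers of
$\Phi$ over $\odotZ{Q}$.
\end{claim}

\Proof
Vectors with the same sorted list on $F$ have the same cost, so it is
enough to show that $\Phi(z)<\Phi(z')$ when $z$ is decreasingly
smaller on $F$ than $z'$. Let $s<s'$ be the entries of the two lists
at the first position where they differ, and cancel the terms before
this position. What remains of $\Phi(z)$ is at most
$|F|N^{s}<N^{s'}$, and what remains of $\Phi(z')$ is at least
$N^{s'}$.
\finbox

For $a\in\ZZ^{F}$, define a box and an affine function on $\RR^{A}$ by
\begin{align*}
T_{a}&:=\{x\in\RR^{A}:\ a(e)\le x(e)\le a(e)+1\ \mbox{ for } e\in F\},\\
\ell_{a}(x)&:=\sum_{e\in F}N^{a(e)}\bigl[1+(N-1)(x(e)-a(e))\bigr].
\end{align*}

\begin{claim} \label{chord}
Every $z\in\ZZ^{A}$ satisfies $\ell_{a}(z)\le\Phi(z)$, with equality
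if and only if $z\in T_{a}$.
\end{claim}

\Proof
The line $1+(N-1)t$ meets the strictly convex function $N^{t}$ at
$t=0$ and $t=1$. Hence it lies strictly below $N^{t}$ at every other
integer. Apply this to $t=z(e)-a(e)$ for each $e\in F$.
\finbox

\subsection{Proof of the main result}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $M$ be the set of $F$-dec-min elements of $\odotZ{Q}$. If $f$ and
$g$ are finite on $F$, then $M$ is non-empty, since $\odotZ{Q}$ is
non-empty by Lemma~\ref{integral} and its elements have only finitely
many restrictions to $F$. So in either case $M\ne\emptyset$. By
Claim~\ref{cost}, $M$ is the set where $\Phi$ takes its minimum value
$\mu$ over $\odotZ{Q}$.

The members of $M$ have the same sorted list on $F$, so they have only
finitely many restrictions to $F$. Choose $z_{1},\dots,z_{k}\in M$
representing all of these restrictions, and put
\[
m:=\frac{z_{1}+\dots+z_{k}}{k},\qquad
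a(e):=\lfloor m(e)\rfloor\quad(e\in F),\qquad
R:=Q\cap T_{a}.
\]
Then $m\in R$. Moreover $R=Q(f',g';B)$, where $f':=\max\{f,a\}$ and
$g':=\min\{g,a+1\}$ on $F$, while $f':=f$ and $g':=g$ on $A-F$.

On $\odotZ{R}$ we have $\ell_{a}=\Phi\ge\mu$ by Claim~\ref{chord}. As
$\ell_{a}$ is affine, Lemma~\ref{integral} applied to $R$ gives
$\ell_{a}\ge\mu$ on the whole of $R$. Using Claim~\ref{chord} once
more, we obtain
\begin{equation} \label{chain}
\mu\ \le\ \ell_{a}(m)\ =\ \frac1k\sum_{i=1}^{k}\ell_{a}(z_{i})\
\le\ \frac1k\sum_{i=1}^{k}\Phi(z_{i})\ =\ \mu .
\end{equation}
Thus both inequalities hold with equality. The first shows that $\mu$
is the minimum of $\ell_{a}$ over $R$. The second shows that each
$z_{i}$ lies in $T_{a}$, and hence $M\subseteq\odotZ{R}$, because
membership in $T_{a}$ depends only on the restriction to $F$. Since
$\ell_{a}=\Phi$ on $\odotZ{R}$, it follows that
\begin{equation} \label{result}
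\mbox{$M$ is the set of integral minimizers of $\ell_{a}$ over $R$.}
\end{equation}

By Lemma~\ref{face}, the minimizers of $\ell_{a}$ over $R$ are
described by the system \eqref{system} for $(f',g')$, with some
inequalities turned into equations. The equations of the form
$\Psi_{x}(Z)=p(Z)$ say that $\psi_{x}$ lies in a face $B^{*}$ of $B$.
If an equation $x(e)=f'(e)$ or $x(e)=g'(e)$ occurs, let both
$f^{*}(e)$ and $g^{*}(e)$ be this value. On the other edges let
$f^{*}:=f'$ and $g^{*}:=g'$. Then the set of minimizers is
$Q(f^{*},g^{*};B^{*})$, and by \eqref{result} its integral elements
form $M$. Finally, $f\le f'\le f^{*}\le g^{*}\le g'\le g$ on $A$, and
$g'-f'\le1$ on $F$.
\finbox

\subsection{Box-integer polyhedra}

A polyhedron is {\bf box-integer} if its intersection with each
bounded integral box has only integral vertices. The proof above
applies to every such polyhedron.

\begin{theorem} \label{boxint}
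Let $Q\subseteq\RR^{A}$ be a box-integer polyhedron, let
$F\subseteq A$, and suppose that $\odotZ{Q}$ has an $F$-dec-min
element. Then the $F$-dec-min elements of $\odotZ{Q}$ are the integral
elements of $Q^{*}\cap T$, where $Q^{*}$ is a face of $Q$ and $T$ is
an integral box of width at most one in each coordinate of $F$.
\end{theorem}

\Proof
Define $M$, $a$ and $R$ as before. Each $x\in R$ is a convex
combination of the vertices of the polytope
$\{y\in Q:\lfloor x\rfloor\le y\le\lceil x\rceil\}\subseteq R$, and
these are integral. With this in place of Lemma~\ref{integral}, we get
\eqref{chain} and \eqref{result} unchanged. Apply Lemma~\ref{face} to
the inequalities of $Q$ together with those of $T_{a}$. The equations
of the first kind define $Q^{*}$, and those of the second kind define
$T\subseteq T_{a}$.
\finbox

The integrally convex sets are the sets of integer points of
box-integer polyhedra (see \cite[Section~2.1]{MT}). Thus the case
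$F=A$ is the structural theorem of \cite[Theorem~1.3]{MT}.

\section{Proofs of the two classical facts} \label{classical}

The arguments in this section are standard, and no novelty is claimed
for them.

\medskip

\noindent{\bf Proof of Lemma~\ref{integral}.}
Given $x_{0}\in Q=Q(f,g;B)$, we may replace $(f,g)$ by
$(\lfloor x_{0}\rfloor,\lceil x_{0}\rceil)$, since this keeps $x_{0}$
in $Q$ and does not enlarge $Q$. Now $Q$ is bounded, and it suffices
to show that each vertex $x$ of $Q$ is integral.

Call $Z\subseteq V$ {\bf tight} if $\Psi_{x}(Z)=p(Z)$. The sets
$\emptyset$ and $V$ are tight. If $X$ and $Y$ are tight, then so are
$X\cap Y$ and $X\cup Y$, because
\[
p(X)+p(Y)=\Psi_{x}(X\cap Y)+\Psi_{x}(X\cup Y)
\ge p(X\cap Y)+p(X\cup Y)\ge p(X)+p(Y).
\]
Partition $V$ into classes, two nodes being in the same class if they
belong to the same tight sets. For a class $K$, let $X$ be the
smallest tight set including $K$, and let $Y$ be the largest tight set
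disjoint from $K$. Then $K=X-Y$, and so
$\Psi_{x}(K)=p(X)-p(X\cap Y)$ is an integer.

Suppose that $x$ is not integral. Keep only the edges $e$ with
$x(e)\notin\ZZ$, and shrink each class to a node. As every
$\Psi_{x}(K)$ is an integer, no node of the resulting graph has degree
one. Hence this graph contains a circuit in the undirected sense,
possibly a loop. Let $d\in\RR^{A}$ be $+1$ on the forward edges of the
circuit, $-1$ on its backward edges, and $0$ elsewhere. Then
$\Psi_{d}$ vanishes on each class, and therefore on each tight set.
Also $f(e)<x(e)<g(e)$ whenever $d(e)\ne0$. Thus
$x\pm\varepsilon d\in Q$ for small $\varepsilon>0$, which is
impossible for a vertex.
\finbox

\noindent{\bf Proof of Lemma~\ref{face}.}
Let $I$ be the set of inequalities which every minimizer meets with
equality. Each inequality outside $I$ is strict for some minimizer. By
averaging, there is a minimizer $u$ for which all of them are strict.
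If $x\in P$ meets the inequalities in $I$ with equality, then
$u+\varepsilon(u-x)\in P$ for small $\varepsilon>0$. Hence
$\ell(u)+\varepsilon(\ell(u)-\ell(x))\ge\ell(u)$, that is,
$\ell(x)\le\ell(u)$, and $x$ is a minimizer.
\finbox

\end{document}
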